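\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{{$\square$}}
\def\refpp#1{(\ref{#1})}
\def\a{\alpha}
\def\L{\Lambda}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathcal N}}
\def\la{\langle}
\def\ra{\rangle}
\def\dg#1{{\mathcal D}({#1})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\begin{center}
{\Large\bf Rootless lattices with discriminant group $5^\ell$ in all ranks, and analogues for other primes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Griess and Lam proved that a rootless even lattice with discriminant group $5^4$ is unique if its rank is 8 or 16. For every $n$ and $\ell$, we decide whether a rootless even lattice of rank $n$ with discriminant group $5^\ell$ exists and whether it is unique. Uniqueness holds in exactly eight cases. We also show that the coinvariant lattice of an isometry of prime order of the Leech lattice is the only rootless lattice in its genus, except for the Frame shape $3^8$. This does not extend to order 6.
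\end{abstract}

\tableofcontents

\section{Introduction}

The moonshine path of Griess and Lam for the $5A$-node \cite{gl5a} rests on a characterization of two lattices, $R$ and $Q$. They are the only rootless even lattices of ranks 8 and 16 with discriminant group $5^4$. In this article we find all ranks and all elementary abelian 5-groups for which such a characterization holds. We then turn to other primes.

Lattices are positive definite, and a root is a vector of norm 2. An even lattice of rank $n>0$ whose discriminant group is elementary abelian of order $5^\ell$ has {\it type} $(n,\ell)$. Such lattices exist if and only if
\[
4\mid n,\qquad 0\le \ell\le n,\qquad\text{and}\quad 8\mid n \ \text{ in case } \ell\in\{0,n\},
\]
and then they form one genus \cite[Ch.~15]{splag}. We call these types {\it admissible}. Let $\nu(n,\ell)$ be the number of isometry classes of rootless lattices of type $(n,\ell)$.

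\begin{thm}\label{main1}
The admissible types are divided as follows. The entries are values of $\ell$.
\[
\begin{array}{|c|c|c|c|}\hline
n&\nu(n,\ell)=0&\nu(n,\ell)=1&\nu(n,\ell)\ge 2\\ \hline\hline
4&1,2&3&\text{none}\\ \hline
8&0,1,2,3,5,7&4,6,8&\text{none}\\ \hline
12&1,2,3,4&5&6,\dots,11\\ \hline
16&0,1,2,3&4&5,\dots,16\\ \hline
20&1,2&3&4,\dots,19\\ \hline
24&1&0&2,\dots,24\\ \hline
\ge 28&\text{none}&\text{none}&\text{all}\\ \hline
\end{array}
\]
\end{thm}

\begin{coro}\label{main2}
Exactly eight rootless even lattices with discriminant group of the form $5^\ell$ are determined, among such lattices, by their rank and $\ell$. They are
\[
A:=\sqrt5A_4^*,\quad R,\quad A\perp A,\quad \sqrt5E_8,\quad P,\quad Q,\quad S,\quad \L .
\]
Here $\L$ is the Leech lattice, $P$ has type $(12,5)$ and $|O(P)|=24000$, and $S$ has type $(20,3)$.
\end{coro}

For $g\in O(\L)$, let $\L^g$ be the fixed sublattice and $\L_g$ its annihilator, the {\it coinvariant lattice}. The lattice $Q$ is $\L_g$ for an element of order 5, and its characterization extends to all primes.

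\begin{thm}\label{main3}
Let $g\in O(\L)$ have prime order. Then $\L_g$ is the only rootless lattice in its genus if and only if the Frame shape of $g$ is not $3^8$. In particular, there is exactly one rootless even lattice with each of the following ranks and discriminant groups:
\[
(18,\,3^5),\qquad (20,\,5^3),\qquad (18,\,7^3),\qquad (20,\,11^2),\qquad (22,\,23).
\]
\end{thm}

\begin{prop}\label{main4}
Let $g\in M_{23}\le O(\L)$ have order 6, so that $\L_g$ has rank 16 and discriminant group $6^4$. The genus of $\L_g$ contains a second rootless lattice.
\end{prop}

Thus the lattices $DIH_6(16)$ and $DIH_{12}(16)$ of \cite{glee8}, which belong to the $3C$- and $6A$-nodes, are not determined by their ranks, their discriminant groups $3^8$, $6^4$ and the absence of roots.

\subsection{Earlier work}

The uniqueness of $\L$ is due to Conway. The types $(8,4)$ and $(16,4)$ are treated in \cite{gl5a}, where computer enumerations of these genera by Scharlau and Hemkemeier are also reported. Chenevier and Ta\"ibi \cite{ct} gave another proof. We include these two cases because they take only a few lines here. As in \cite{gl5a}, we study a rootless lattice inside a maximal even overlattice.

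Kedlaya \cite{ked} recently found the least determinant of a rootless even lattice in each rank up to 23. His computer-assisted bounds cover the column $\nu=0$ apart from $(8,5)$, $(8,7)$ and $(24,1)$. We prove the whole column directly, with help from a congruence of Skoruppa \cite{sko}. The use of Venkov's identity in \refpp{venkov} is a special case of the method of \cite[Lemma 7.4]{aeks} and \cite[Remark 2.4]{ked}. The lattices $\L_g$ themselves are well known \cite{hl,hm}. The point of \refpp{main3} is that no isometry and no embedding in $\L$ is assumed.

Besides standard material from \cite{splag}, we quote the following results, which were obtained with computers. Our own calculations are done by hand.
\begin{enumerate}
\item[(F1)] There are four even 5-modular lattices of rank 12 and minimum 4, and six even 3-modular lattices of rank 16 and minimum 4 \cite{sh,ssp}.
\item[(F2)] Among even unimodular lattices of rank 32, more than $10^7$ classes are rootless, and the root systems $A_1$ and $E_6$ both occur \cite[Table 1, Corollary 5]{king}.
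\item[(F3)] For $g$ as in \refpp{main4}, $O(\L_g)$ induces the full orthogonal group on the discriminant group of $\L_g$ \cite[Table 1, no.~18]{hm}.
\end{enumerate}

\begin{center}
{\bf\large Notation and Terminology}

\medskip
\begin{tabular}{|c|l|}\hline
$\dg L$, $O(L)$& the discriminant group $L^*/L$, the isometry group\\ \hline
$\min L$& the least norm of a nonzero vector of $L$\\ \hline
$ann_N(K)$& the vectors of $N$ orthogonal to $K$\\ \hline
$\NN(X)$& the Niemeier lattice with root system $X$\\ \hline
$HS_{16}$& the even unimodular overlattice of $D_{16}$\\ \hline
$[i]$& a glue vector of a root lattice, as in \cite[Ch.~4]{splag}\\ \hline
$\rho$& half the sum of the positive roots\\ \hline
$L^\#$, dual root, $V(M)$, $M_W$& see \refpp{nota}\\ \hline
$X[r]$& see \refpp{stretch}\\ \hline
\end{tabular}
\end{center}

\section{Preliminary observations}

Types are defined in the same way for any odd prime $p$. We take $p=5$ unless another prime is mentioned.

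\begin{nota}\label{nota}
Let $M$ have type $(n,\ell)$. Then $M^\#:=\sqrt p\,M^*$ has type $(n,n-\ell)$, and $M^{\#\#}=M$. A {\it dual root} of $M$ is a vector of norm $2/p$ in $M^*$. So $\nu(n,n-\ell)$ is the number of classes of type $(n,\ell)$ without dual roots. For $p=5$, a dual root is orthogonal to every root, since their inner product is an integer whose square is at most $4/5$.

The inner product modulo $p$ makes $V(M):=M/pM^*$ a nonsingular quadratic space of dimension $n-\ell$. For a subspace $W$, put
\[M_W:=\{x\in M\mid (x,W)\equiv0 \bmod p\},\]
and write $M_w$ if $W=\la w\ra$. We call $W$ {\it regular} if $M_W$ is rootless.
\end{nota}

\begin{lem}\label{basic}
(i) For $L$ of type $(n,\ell)$, the quadratic space $\dg L$ depends only on $\ell$ and on $n$ modulo 8. If $8\mid n+n'$, lattices of types $(n,\ell)$ and $(n',\ell)$ can be glued to an even unimodular lattice in which each is the annihilator of the other.

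(ii) If $M$ has type $(n,\ell)$, its sublattices of type $(n,\ell+2j)$ are the $M_W$, where $W$ runs over the totally singular $j$-spaces of $V(M)$. The lattice $p(M_W)^*$ is the preimage of $W$ in $M$.

(iii) Let $p=5$ and let $(n,\ell)$ and $(n,\ell+2)$ be admissible. The discriminant form of the second type is that of the first plus a hyperbolic plane. Each lattice of the second type lies in one of the first, and each lattice of the first type contains one of the second.
\end{lem}
\pf (i) The two nonsingular quadratic spaces of dimension $\ell>0$ have opposite Gauss sums. Apply Milgram's formula.

(ii) If $\tilde W$ is the preimage of $W$, then $(M_W)^*=\frac1p\tilde W$, and $\tilde W\le M_W$ exactly when $W$ is totally singular. Conversely, if $L\le M$ has finite index and $pL^*\le L$, then $L=M_W$ for $W=pL^*/pM^*$.

(iii) The first statement follows as in (i), and it provides the overlattice. For the sublattice, apply $\#$. \eop

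\begin{lem}\label{e8}
(i) The Weyl group of $E_8$ has two orbits on nonzero singular vectors of $V(E_8)$. For $w$ in the first, $(E_8)_w$ has a dual root. For $w$ in the second, $(E_8)_w\cong A_4\perp A_4$ and the least norm in $w+5E_8$ is 20.

(ii) No 1-space of $V(E_8)$ is regular. Regular 2-spaces exist, and all their nonzero vectors lie in the second orbit. In particular they are totally singular.

(iii) The Weyl group is transitive on ordered bases of regular 2-spaces, with stabilizer of order 5.
\end{lem}
\pf The orbits on $E_8/5E_8$ are represented by the dominant weights $w$ whose inner product with the highest root is at most 5, and each such $w$ is shortest in its class. The root system of $(E_8)_w$ is read off from the extended Dynkin diagram. In Bourbaki's numbering, the nonzero $w$ are as follows.
\[
\begin{array}{|c|c|c|c|}\hline
w&\text{norms}&\text{root system}&\text{number of roots}\\ \hline
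\omega_8,\ 2\omega_8&2,\ 8&E_7&126\\
\omega_1,\ 2\omega_1&4,\ 16&D_7&84\\
\omega_7,\ \omega_7+\omega_8&6,\ 14&E_6A_1&74\\
\omega_1+\omega_8&10&D_6&60\\
\omega_2,\ \omega_1+\omega_2&8,\ 22&A_7&56\\
\omega_6,\ \omega_1+\omega_7&12,\ 18&D_5A_2&46\\
\omega_3,\ \omega_2+\omega_8&14,\ 16&A_6A_1&44\\
\omega_5&20&A_4^2&40\\ \hline
\end{array}
\]
This gives (i) and shows that no 1-space is regular. If $W$ is a regular 2-space, each of the 240 roots is orthogonal to exactly one of its six 1-spaces. By the table, each 1-space then accounts for exactly 40 roots.

So in a basis $u_1,u_2$ of $W$ we may take $u_1=\omega_5$. Put $Z:=(E_8)_{u_1}\cong A_4\perp A_4$. Its Weyl group is the stabilizer of $u_1$ modulo $5E_8$. Regularity means that no root of $Z$ is orthogonal to $u_2$ modulo 5. By \refpp{cox}, we may take $u_2$ to be the vector $\rho$ of $Z$, and this choice does give a regular 2-space.

The elements $g$ of the Weyl group of $Z$ with $g\rho-\rho\in5Z^*$ form a group $5^2$, and $g\mapsto\frac15(g\rho-\rho)$ maps it bijectively to $\dg Z$. Five of them map into $E_8/Z$. \eop

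\medskip
We fix a basis $u_1,u_2$ of a regular 2-space of $V(E_8)$.

\begin{lem}\label{det5}
The only lattice of type $(4,1)$ is $A_4$. The lattices of type $(12,1)$ are $A_4\perp E_8$ and $H:=\{x\in HS_{16}\mid x_1=\dots=x_5\}$, which has root system $D_{11}$.
\end{lem}
\pf By \refpp{basic}(i), such a lattice is the annihilator of an $A_4$ in $E_8$, $E_8\perp E_8$ or $HS_{16}$. Each of these has one orbit of $A_4$-sublattices. \eop

\section{Nonexistence}

\begin{prop}\label{none}
Every lattice whose type is in the column $\nu=0$ of \refpp{main1} has roots.
\end{prop}
\pf By \refpp{basic}(iii), it suffices to treat, for each $n$, the largest listed $\ell$ of each parity.

{\it Types $(4,2)$, $(12,4)$, $(16,3)$, $(20,2)$, $(24,1)$.} By the Main Theorem of \cite{sko}, the theta series of a lattice of type $(n,\ell)$ is congruent modulo 5 to a modular form of level 1 and weight $n/2+2\ell$ with integer coefficients. Here the weight is 6 or 14, and these spaces are spanned by $1-504q-\cdots$ and $1-24q-\cdots$. So the number of roots is 1 modulo 5.

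{\it Types $(8,2)$, $(12,3)$, $(16,2)$.} The lattice is $M_w$, where $M$ is one of $E_8$, $A_4\perp E_8$, $H$, $E_8\perp E_8$, $HS_{16}$. Each has a component of Coxeter number greater than 5. Use \refpp{cox}.

{\it Types $(4,1)$, $(20,1)$.} The first is $A_4$. The second is the annihilator of an $A_4$ in a Niemeier lattice. The root system of that lattice is reducible or is $A_{24}$ or $D_{24}$, so some root is orthogonal to the $A_4$.

{\it Type $(8,7)$.} There is no nonzero cusp form of weight 4 for $\Gamma_0(5)$ with quadratic character. Hence all lattices in this genus have the same theta series. One of them is $E_8[r]^\#$, which has a root by \refpp{stretch}. \eop

\section{Uniqueness of $R$, $Q$, $P$ and $S$}

\begin{prop}\label{rq}
The types $(4,3)$, $(8,4)$, $(8,6)$, $(8,8)$, $(16,4)$ each contain one rootless lattice, namely $A$, $R$, $A\perp A$, $\sqrt5E_8$, $Q$. Moreover $\min R^*\ge\frac45$ and $\min Q^*\ge\frac85$.
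\end{prop}
\pf For $(4,3)$, $(8,6)$ and $(8,8)$, apply $\#$ and use \refpp{det5}, \refpp{e8}(i) and the uniqueness of $E_8$. For $(8,4)$, \refpp{basic} and \refpp{e8} give $R=(E_8)_{\la u_1,u_2\ra}$.

A rootless lattice of type $(16,4)$ is $M_W$ with $M$ unimodular and $\dim W=2$. If $M=HS_{16}$, a basis of $W$ is a $2\times16$ matrix over $\FF_5$ whose columns are pairwise distinct up to sign. This is impossible, since $\FF_5^2/\{\pm1\}$ has 13 elements. If $M=E_8\perp E_8$, both projections of $W$ are regular. By \refpp{e8} we may take $W=\la(u_1,u_1),(u_2,u_2)\ra$, which is regular and totally singular. The bounds on the duals follow from \refpp{basic}(ii) and \refpp{e8}(i). \eop

\begin{prop}\label{p}
The only rootless lattice of type $(12,5)$ is $P:=(A_4\perp E_8)_W$, where $W=\la u_1,\rho+u_2\ra$ and $\rho\in A_4$. We have $|O(P)|=24000$.
\end{prop}
\pf We first classify pairs $(M,W)$, where $M$ has type $(12,1)$ and $W$ is a regular totally singular 2-space. There are two possible $M$ \refpp{det5}.

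Let $M=A_4\perp E_8$. By \refpp{e8}, $W$ projects isomorphically onto a regular, totally singular 2-space of $V(E_8)$. So its image in the 3-space $V(A_4)$ is totally singular, and being nonzero it has dimension 1. By \refpp{cox} and \refpp{e8}(iii), $W$ is equivalent to the space in the statement, which has the required properties. There are $|O(E_8)|/(5\cdot480)$ choices for the image in $V(E_8)$. All six singular 1-spaces of $V(A_4)$ are regular, so there are $6\cdot24$ choices for the map to $V(A_4)$. The stabilizer of $W$ in $O(M)$ therefore has order $240\cdot2400/144=4000$.

Let $M=H$. Then $V(H)=\FF_5^{11}$, and $O(H)$ is the group of signed permutations of the 11 coordinates. A basis of $W$ is a matrix with columns $c_1,\dots,c_{11}\in\FF_5^2$, pairwise distinct up to sign, such that $\sum c_ic_i^t=0$. The same sum over all 13 classes of $\FF_5^2/\{\pm1\}$ is zero. So the two omitted classes $c,d$ satisfy $cc^t+dd^t=0$, that is, $d=\pm2c\ne0$. They make up the nonzero vectors of one of the six 1-spaces. Hence there are $6\cdot 11!\cdot2^{10}/480$ spaces $W$. They form one orbit, with stabilizer of order 160.

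A lattice $L$ of type $(12,5)$ has 156 overlattices of type $(12,1)$, one for each totally singular 2-space of $\dg L$. Suppose that our two pairs gave nonisometric lattices $M_W$. Then $O(P)$ would be transitive on the 156 overlattices of $P$, and so would contain an element $g$ of order 13. Since $P$ has rank 12, $\det(1-g)=13$, and $g$ fixes no nonzero element of $\dg P$. But $5^5\not\equiv1 \bmod 13$. So both pairs give $P$, and $156=|O(P)|\,(\frac1{4000}+\frac1{160})$. \eop

\begin{prop}\label{s}
For $p=5$ and $p=7$ there is exactly one rootless even lattice of rank $25-p$ with discriminant group $p^3$. For $p=5$ we call it $S$.
\end{prop}
\pf A quadratic 3-space has nonzero singular vectors, so such a lattice is $M_w$ with $\det M=p$. By \refpp{basic}(i), $M$ is the annihilator of an $A_{p-1}$ in a Niemeier lattice $N$, whose Coxeter number $h$ is then at least $p$.

By \refpp{cox}, every component of the root system of $M$ has Coxeter number at most $p$. This excludes $\NN(A_{24})$ and $\NN(D_{24})$. In the other cases $M$ contains a whole component of the root system of $N$, so $h=p$. Thus $N$ is $\NN(A_4^6)$ or $\NN(A_6^4)$, and $M$ is the annihilator of one component. Since $O(N)$ is transitive on the components, $M$ is unique.

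The roots of $M$ span $\QQ\otimes M$, so by \refpp{cox} we may take $w=\rho$. This vector is singular, because each component contributes $p(p^2-1)/12$ to its norm, and $M_\rho$ is rootless. \eop

\section{Nonuniqueness}

Decomposition into orthogonally indecomposable summands is unique. Adding a summand $A$ or $\sqrt5E_8$ therefore gives
\begin{equation}\label{sum}
\nu(n+4,\ell+3)\ge\nu(n,\ell),\qquad \nu(n+8,\ell+8)\ge\nu(n,\ell).
\end{equation}

\subsection{Rank 12}

\begin{lem}\label{r12}
We have $\nu(12,\ell)\ge2$ for $6\le\ell\le11$.
\end{lem}
\pf For $\ell=6$, use (F1). For $j=1,\dots,5$ we give two lattices of type $(12,j)$ without dual roots.

For $j=1$, take the two lattices of \refpp{det5}. Their discriminant form is that of $A_4$, which does not take the value $\frac25$.

Put $M:=A_4\perp E_8$. For $j=3$, take $M_{u_1}$ and $M_{\rho+u_1}$, with root systems $A_4^3$ and $A_4^2$. For $j=5$, take $A_4\perp R$ and $P$. In all four cases, a dual vector outside $M^*$ has $E_8$-component of norm at least $\frac45$.

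For $j=2$, let $v$ have norm 30 and let $Y$ be generated by $A_9\perp A_2\perp\ZZ v$, $([5],0,\frac v2)$ and $(0,[1],\frac v3)$. It has type $(12,2)$ and root system $A_9A_2$. A dual root is orthogonal to the roots, so it would be $tv$ with $t\in\QQ$ and $t^2=\frac1{75}$, which is impossible. Next, the 2-part and the 3-part of $\dg{\sqrt{10}A_2}$ are anti-isometric to $\dg{D_4}$ and $\dg{E_6}$. So $D_4\perp E_6\perp\sqrt{10}A_2$ has an even overlattice of index 12 and type $(12,2)$. A dual root of it would give a rational solution of $s^2+st+t^2=\frac1{50}$. There is none, since 2 is inert in $\QQ(\sqrt{-3})$.

For $j=4$, take $Y_w$ and $Y_{w'}$, where
\begin{align*}
w&=(2,2,1,1,0,0,-1,-1,-2,-2)\in A_9,\\
w'&=(2,1,1,0,0,0,0,-1,-1,-2)+2\rho\in A_9\perp A_2 .
\end{align*}
Both vectors have norm 20, and the root systems are $A_1^5A_2$ and $A_3A_1^2$. A dual root $y$ lies outside $Y^*$, so $5y$ is congruent modulo $5Y^*$ to a nonzero multiple of $w$ or $w'$. Five real numbers with nonzero integer differences have sum of squares at least 10. In the first case the $A_9$-coordinates of $5y$ form two such quintuples. In the second they contain one, and the $A_2$-component is nonzero. Either way $5y$ has norm greater than 10, a contradiction. \eop

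\subsection{Rank 16}

\begin{nota}\label{m123}
We use three lattices of type $(16,1)$. Let $M_1$ be $A_2\perp A_{14}$ with glue $([1],[5])$, and let $M_2$ be $A_9\perp E_7$ with glue $([5],[1])$. The glue adds no roots, and neither lattice has a dual root.

The lattice $D_{10}\perp E_7$ with glue $([1],[1])$ has determinant 2. Its dual contains the primitive vector $e_1+\lambda$ of norm $\frac52$, where $e_1$ is a coordinate vector for $D_{10}$ and $\lambda\in E_7^*$ has norm $\frac32$. Let $M_3$ be the annihilator of this vector. Its root system is $D_9E_6$, and $V(M_3)=V(D_9\perp E_6)$, by which we mean $(D_9\perp E_6)/5(D_9\perp E_6)$.
\end{nota}

\begin{lem}\label{r165}
We have $\nu(16,5)\ge2$. Some rootless lattice of type $(16,5)$ has no dual roots.
\end{lem}
\pf We construct three regular totally singular 2-spaces and compare their stabilizers.

Let $T,C\subset\FF_5^2$ be sets of 3 and 10 points, each with sum zero, such that
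\[
\sum_{t\in T}f(t)=\sum_{c\in C}f(c)\qquad\text{for every quadratic form $f$ on }\FF_5^2 .
\]
Form the $2\times(3+15)$ matrix whose columns are the points of $T$, followed by those of $\FF_5^2\setminus C$. Polynomials of degree at most 2 sum to zero over $\FF_5^2$. So the rows span a totally singular 2-space $W$ of
\[
V(M_1)=\{b\in\FF_5^3\mid \textstyle\sum b_i=0\}\perp\{a\in\FF_5^{15}\mid\textstyle\sum a_i=0\}/\la(1,\dots,1)\ra,
\]
and $W$ is regular. Since $O(M_1)=\{\pm1\}\times Sym_3\times Sym_{15}$, the stabilizer of $W$ is isomorphic to $\{\pm1\}\times G$, where $G$ is the group of invertible affine maps which preserve $C$ and whose linear part preserves $T$.

(a) Take $T=\{0,\pm(2,0)\}$ and $C=\{(x,y)\mid x-y^2=\pm1\}$. On both sets, the sums of $x,y,x^2,xy,y^2$ are $0,0,3,0,0$. The group $G$ contains $(x,y)\mapsto(x+2y+1,y+1)$, of order 5.

(b) Identify $\FF_5^2$ with $\FF_{25}$ and let $T$ be the group of cube roots of unity. Choose $c_i$ with $c_i^6=i$, and put $C=\{0\}\cup c_1T\cup c_2T\cup c_3T$. Quadratic forms are combinations of $z^2,z^{10},z^6$, and on both sets the sums of $z,z^2,z^{10},z^6$ are $0,0,0,3$.

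We claim that $|G|=3$. Clearly $G$ contains the multiplications by $T$. It contains no nontrivial translation, for then $C$ would be a union of two lines, and every quadratic form would sum to zero on $C$. So $G$ embeds in the linear stabilizer $Sym_3$ of $T$. If $|G|=6$, then $G$ normalizes its subgroup of order 3, hence fixes 0, and so contains $z\mapsto z^5$. This forces $c_2^5\in c_2T$, whereas $c_2^{12}=4\ne1$. So the stabilizer of $W$ has order 6.

(c) A 2-space of $V(M_3)$ with a basis is a surjective homomorphism $\varphi:D_9\perp E_6\to\FF_5^2$. Write the roots of $E_6$ as those of $D_5$ together with vectors $\frac12(\pm1,\dots,\pm1,\pm\sqrt3)$. Let $\varphi$ vanish on the sixth axis and send the first five coordinate vectors to
\[(1,0),\ (2,0),\ (0,1),\ (0,2),\ (0,0).\]
Let it send the nine coordinate vectors for $D_9$ to $0$ and to representatives of the eight classes $\pm(x,y)$ with $xy\ne0$. No root is sent to zero. Each of the two lists has $\sum cc^t=0$, so the 2-space is totally singular.

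The 32 monomial matrices in $GL(2,5)$ permute each list up to sign. Since both lists contain 0, they are induced by elements of the Weyl group of $D_9\perp D_5$. That group does not contain $-1\in O(M_3)$. So the stabilizer of the 2-space has order divisible by 64.

Suppose that (a), (b), (c) all give the same lattice $L$. Then $960$ divides $|O(L)|$. The $O(L)$-orbit of the overlattice in (b) has length at least $960/6=160$. But $L$ has only 156 overlattices of type $(16,1)$. Hence $\nu(16,5)\ge2$.

Finally, let $y$ be a dual root of the lattice in (b). Then $5y$ represents a nonzero vector of $W$. Its $A_2$-component is nonzero, since $T$ spans $\FF_5^2$. Its $A_{14}$-coordinates $t_1\le\dots\le t_{15}$ have integer differences, and no six of them are equal. Thus $t_i^2+t_{i+5}^2+t_{i+10}^2\ge2$ for $i=1,\dots,5$. So $5y$ has norm greater than 10, a contradiction. \eop

\begin{lem}\label{r16}
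We have $\nu(16,\ell)\ge2$ for $5\le\ell\le16$.
\end{lem}
\pf For $\ell=5$ and 7, see \refpp{r165} and \refpp{siegel}.

For $\ell=6$, we apply \refpp{norm4} to $Q$. By \refpp{e8}(iii), the map $x\mapsto((x,u_1),(x,u_2))$ takes each nonzero value in $\FF_5^2$ on ten roots of $E_8$. So $Q$ has 2400 vectors of norm 4 with both components nonzero, and at most $2\cdot2160$ others. In the notation of \refpp{norm4}, $0<4N\le13440<5^6-1$.

For $\ell=8$, $A\perp P$ has dual roots and $R\perp R$ does not. For $9\le\ell\le14$, use \eqref{sum} and \refpp{r12}. For $\ell=15$, take $M_1^\#$ and $M_2^\#$. For $\ell=16$, rescale the two unimodular lattices. \eop

\subsection{Ranks 20 and 24}

We write $\rho_i$ for the vector $\rho$ of the $i$-th component of $\NN(A_2^{12})$. It is a root.

\begin{lem}\label{r20}
We have $\nu(20,\ell)\ge2$ for $4\le\ell\le19$.
\end{lem}
\pf Identify the components of $\NN(A_2^{12})$ with $A_2$ so that $(1^60^6)$ is a glue word. The lattice
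\[
\{(x,y,y,y,y,y,0,\dots,0)\mid x,y\in A_2^*,\ x-y\in A_2\}
\]
is primitive in $\NN(A_2^{12})$ and has type $(4,2)$. Its annihilator $M$ has type $(20,2)$, and the roots of $M$ are those of the last six components. The vectors
\begin{align*}
w&=\rho_2+\rho_3-\rho_4-\rho_5+\rho_7+\dots+\rho_{12},\\
w'&=2\rho_2+\rho_3-\rho_4-2\rho_5+\rho_7+\rho_8+\rho_9+2(\rho_{10}+\rho_{11}+\rho_{12})
\end{align*}
lie in $M$ and have norms 20 and 50. So $M_w$ and $M_{w'}$ have type $(20,4)$, and both are rootless.

Let $v\in jw'+5M^*$ with $5\nmid j$. Three of the last six components of $v$ lie in $\pm\rho+5A_2^*$, where the least norm is 2. The other three lie in $\pm2\rho+5A_2^*$, where it is $\frac{14}3$. Also $(v,\rho_2-\rho_3)\equiv2j \bmod 5$ is nonzero. Hence $(v,v)>20$, and every vector of norm $\frac45$ in $(M_{w'})^*$ lies in $M^*$. On the other hand, $(M_w)^*$ contains $M^*$ and the further vector $w/5$ of norm $\frac45$. So $M_w\not\cong M_{w'}$.

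For $\ell=5,6$, apply \refpp{norm4} to $S$ and to $M_w$. Both have vectors of norm 4: take the difference of simple roots from two components in \refpp{s}, and $\rho_7-\rho_8$. The required inequality is $4\binom{24}5=170016<5^8-1$. For $\ell=7$, use \refpp{siegel}. For $\ell\ge8$, use \eqref{sum} and \refpp{r16}. \eop

\begin{lem}\label{r24}
We have $\nu(24,\ell)\ge2$ for $2\le\ell\le24$.
\end{lem}
\pf Since $4\binom{28}5<5^{11}-1$, two applications of \refpp{norm4}, starting from $\L$, settle $\ell=2,4$. For $\ell=5,6$, use \refpp{siegel}. For $\ell\ge7$, use \eqref{sum}, \refpp{r16} and \refpp{r20}.

For $\ell=3$, let $r_1,\dots,r_{24}$ be orthogonal roots of $\NN(A_1^{24})$ and put
\begin{align*}
w&=r_1+\dots+r_9+2(r_{10}+\dots+r_{23}),\\
w'&=\rho_1+\rho_2+\rho_3+2(\rho_4+\dots+\rho_{11}).
\end{align*}
These have norms 130 and 70. The lattices $X:=\NN(A_1^{24})_w$ and $X':=\NN(A_2^{12})_{w'}$ have type $(24,2)$ and root systems $A_1$ and $A_2$. If $y$ were a dual root of $X$, then $(5y,r_i)$ would be a nonzero integer for $i\le23$, and $5y$ would have norm at least $\frac{23}2>10$. So \refpp{stretch} shows that $X[r_{24}]$ and $X'[\rho_{12}]$ are rootless and nonisometric. \eop

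\subsection{Ranks 28 and higher}

\begin{lem}\label{glueq}
Let $X$ be a rootless lattice of type $(n,\ell)$ without dual roots, and let $E\le\dg X$ be a subspace isometric to $\dg Q$. Gluing $X$ to $Q$ along $E$ gives a rootless lattice $Y$ of type $(n+16,\ell-4)$ without dual roots. The vectors of norm $\frac45$ in $Y^*$ are those of $X^*$ whose class is orthogonal to $E$. Such an $E$ exists if $(n,\ell-4)$ is admissible.
\end{lem}
\pf The gluing exists since $-1$ is a square modulo 5, and $\dg Y\cong E^\perp$. The statements on short vectors follow from $Y^*\le X^*\perp Q^*$, $\min X^*\ge\frac45$ and $\min Q^*\ge\frac85$. For the last statement, use \refpp{basic}(iii). \eop

\begin{lem}\label{r28}
We have $\nu(n,\ell)\ge2$ for all admissible types with $n\ge28$.
\end{lem}
\pf {\it Type $(28,1)$.} We have $\dg P\cong\dg{A_4}\perp\dg Q$. So for any class $c\in\dg P$ of norm $\frac45$ modulo 2, we may apply \refpp{glueq} to $P$ with $E=c^\perp$. Then $Y^*$ has a vector of norm $\frac45$ if and only if the class $c$ contains one. This holds for a suitable $c$ coming from $A_4^*\le P^*$.

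On the other hand, let $y\in P^*$ have norm $\frac45$, and let $5y$ represent $iu_1+j(\rho+u_2)$. If $j\ne0$, the $E_8$-component of $y$ has norm at least $\frac45$ and the $A_4$-component is nonzero. So $j=0$, and all such $y$ lie over one hyperplane of $\dg P$. The classes of norm $\frac45$ modulo 2 span $\dg P$, so we may also choose $c$ outside this hyperplane. The two choices give nonisometric $Y$.

{\it Types $(28,2)$ and $(32,1)$.} Apply \refpp{glueq} to a 5-modular lattice from (F1) and to the lattice of \refpp{r165}(b). This gives rootless lattices of both types without dual roots. By (F2) there is a lattice $X$ of type $(32,0)$ with root system $A_1$. There is also one of type $(28,1)$, namely the annihilator of $A_4\le E_6$ in a rank 32 unimodular lattice with root system $E_6$. In both cases $X[r]$ is rootless and has a dual root \refpp{stretch}.

{\it Type $(28,3)$.} Every even overlattice of index 5 of $A\perp\L$ is isometric to $A_4\perp\L$, and so has roots. Hence $A\perp\L$ is not isometric to a sublattice of a rootless lattice of type $(28,1)$. Such sublattices of type $(28,3)$ exist by \refpp{basic}(iii).

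The type $(32,0)$ is covered by (F2). The type $(28,4)$ and the remaining types with $n\ge32$, $\ell\le3$ are covered by \refpp{siegel}. All other types follow from \eqref{sum} and \refpp{r24} by induction on $n$. Use the first inequality of \eqref{sum}, except for $8\mid n$ and $\ell\ge n-1$, where the second applies. \eop

\medskip
Theorem \ref{main1} and Corollary \ref{main2} now follow from \refpp{none}, Section 4, the uniqueness of $\L$, and the lemmas of this section.

\section{Other primes and embeddings in Niemeier lattices}

Let $N$ be a Niemeier lattice with Coxeter number $h$, where $h=0$ for $\L$. By Venkov \cite[Ch.~18]{splag}, $N$ has $24h$ roots $\a$, and $\sum_\a(\a,x)^2=2h(x,x)$ for all $x$. If $\pi$ is the orthogonal projection to a subspace of dimension $k$, it follows that
\begin{equation}\label{trace}
\sum_\a(\pi\a,\pi\a)=2hk .
\end{equation}

\begin{lem}\label{venkov}
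Let $K\le N$ have rank $k$, with $\min K^*>k/12$. If $ann_N(K)$ is rootless, then $N\cong\L$.
\end{lem}
\pf Every root projects to a nonzero vector of $K^*$. So \eqref{trace} gives $24h\min K^*\le2hk$, whence $h=0$. \eop

\begin{prop}\label{three}
There is at most one rootless even lattice $L$ of rank 18 with $\dg L\cong3^5$.
\end{prop}
\pf Glue $L$ to $K:=\sqrt3E_6^*$ by \refpp{basic}(i). Since $\min K^*=\frac23>\frac12$, the result is $\L$. The lattice $K$ has 27 pairs $\pm x$ of norm 4 and 36 pairs of norm 6. Distinct pairs are incongruent modulo $2K$ because $\min K=4$, so they represent all 63 nonzero classes of $K/2K$. Thus $K$ is an $\mathcal S$-lattice in the sense of Curtis. The $\mathcal S$-lattices in $\L$ form twelve orbits under $O(\L)$, which are distinguished by their isometry types \cite{curtis}; see also \cite[Section 3]{hm}. So $L=ann_\L(K)$ is unique. \eop

\begin{lem}\label{dualmin}
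Let $(p,\ell)$ be $(11,2)$ or $(23,1)$, and let $L$ be a rootless even lattice of rank $24-2\ell$ with $\dg L\cong p^\ell$. Then $\min L^*\ge2-\frac2p$.
\end{lem}
\pf Norms in $L^*$ lie in $\frac2p\ZZ$. Suppose that $y\in L^*$ has norm $2-\frac{2m}p$, where $2\le m\le p-1$. According as $p=11$ or $p=23$, let $J$ have Gram matrix
\[
\begin{pmatrix}4&2&1&1\\2&4&0&1\\1&0&4&2\\1&1&2&4\end{pmatrix}
=11\begin{pmatrix}4&-2&-1&0\\-2&4&1&-1\\-1&1&4&-2\\0&-1&-2&4\end{pmatrix}^{-1}
\qquad\text{or}\qquad
\begin{pmatrix}4&1\\1&6\end{pmatrix}.
\]
Then $J$ has type $(2\ell,\ell)$ and minimum 4. (For $p=11$, the Schur complement of the first $2\times2$ block is $\frac{11}{12}$ times that block.) Put $K:=J^\#$, so that $K^*=\frac1{\sqrt p}J$. Since $\frac4p>\frac{2\ell}{12}$, every unimodular gluing of $K$ and $L$ is rootless, by \refpp{venkov}.

We claim that $J$ has a vector of norm $2m$. For $p=11$ and $m=2,\dots,10$, take
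\[
e_1,\ e_1-e_3,\ e_2+e_3,\ e_1+e_3,\ e_1+e_2,\ e_1+e_2-e_3,\ 2e_1,\ e_1+e_2+e_3,\ 2e_2+e_3 .
\]
For $p=23$, the spaces $\dg L$ and $\dg K$ are anti-isometric, so $m$ is congruent modulo 23 to a value of $2s^2+st+3t^2$. It is therefore a square modulo 23, that is, $m\in\{2,3,4,6,8,9,12,13,16,18\}$. The form takes these values at
\[(1,0),\ (0,1),\ (1,-1),\ (1,1),\ (2,0),\ (2,-1),\ (0,2),\ (2,1),\ (2,-2),\ (3,0).\]

So some $x\in K^*$ has norm $\frac{2m}p$. By Witt's theorem there is a gluing which matches the classes of $x$ and $y$. It contains the root $x+y$, a contradiction. \eop

\begin{prop}\label{eleven}
A lattice $L$ as in \refpp{dualmin} is unique up to isometry.
\end{prop}
\pf For $j=1,\dots,\ell$, let $F_j$ have basis $r_j,v_j$, with norms $2$ and $\frac{p+1}2$ and inner product 1. The only roots of $F_j$ are $\pm r_j$. The shortest nonzero vectors of $F_j^*$ are $\pm x_j$, where $x_j:=\frac1p(2v_j-r_j)$ has norm $\frac2p$. Glue $L$ to $F:=F_1\perp\dots\perp F_\ell$ to get a Niemeier lattice $N$.

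A root of $N$ has nonzero projection to $F^*$. By \refpp{dualmin}, it is either some $\pm r_j$ or it projects to some $\pm x_j$. So \eqref{trace} reads
\[4\ell+\tfrac2p(24h-2\ell)=4h\ell.\]
Since $24=\ell(p+1)$, this gives $h=2$, and $N\cong\NN(A_1^{24})$.

Let $\Omega_j$ be the set of roots which project to $x_j$. Expanding $x_j$ in an orthogonal basis of roots gives $px_j=\sum_{\a\in\Omega_j}\a$, and comparing norms gives $|\Omega_j|=p$. Thus the sets $\{r_j\}\cup\Omega_j$ partition a basis of roots. Each of them supports a word of the Golay code, since half its sum is $v_j\in N$.

Up to sign changes, $F$ is therefore determined by one of the 24 points if $p=23$. If $p=11$, it is determined by two complementary dodecads with a point in each. The group $M_{24}$ is transitive on these data: it is transitive on dodecads, $M_{12}$ is transitive on a dodecad, and the point stabilizer $M_{11}$ is transitive on the complementary dodecad \cite[Ch.~10]{splag}. So $L=ann_N(F)$ is unique. \eop

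\medskip
\noindent{\bf Proof of Theorem \ref{main3}.}
If $g$ is fixed point free, then $\L_g=\L$. The other elements of prime order, with the rank and discriminant group of $\L_g$, are as follows \cite{hl,hm}.
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
g&1^82^8&2^{12}&1^{-8}2^{16}&1^63^6&1^{-3}3^9&3^8\\ \hline
\L_g&8,\,2^8&12,\,2^{12}&16,\,2^8&12,\,3^6&18,\,3^5&16,\,3^8\\ \hline\hline
g&1^45^4&1^{-1}5^5&1^37^3&1^211^2&1^123^1&\\ \hline
\L_g&16,\,5^4&20,\,5^3&18,\,7^3&20,\,11^2&22,\,23&\\ \hline
\end{array}
\]
In the first two cases, a rootless lattice in the genus is $\sqrt2\,U$, where $U$ is unimodular without vectors of norm 1. So $U$ is $E_8$ or $D_{12}^+$. The next two are the Barnes--Wall and Coxeter--Todd lattices, which are known to be the only rootless lattices in their genera \cite{sv,sh}. For $3^8$, the six lattices of (F1) all lie in the genus of $\L_g$. The remaining cases are \refpp{three}, \refpp{rq}, \refpp{s} and \refpp{eleven}. \eop

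\medskip
\noindent{\bf Proof of Proposition \ref{main4}.}
Here $\L^g\cong A_2\otimes D_4$; it is the lattice $E^{(6)}$ of \cite{rs}. The glue code of $N:=\NN(D_4^6)$ is the hexacode, which contains all words $(a,a,b,b,c,c)$ with $a+b+c=0$. So
\[
K:=\{(a,a,b,b,c,c)\mid a,b,c\in D_4^*,\ a+b+c=0\}
\]
is a primitive sublattice of $N$, and $K\cong A_2\otimes\sqrt2D_4^*\cong\L^g$. No root of $N$ is orthogonal to $K$. Hence $ann_N(K)$ is a rootless lattice in the genus of $\L_g$.

By (F3), all even unimodular gluings of $\L^g$ and $\L_g$ are isometric, and one of them is $\L$. Since $N\not\cong\L$, we conclude that $ann_N(K)\not\cong\L_g$. \eop

\bigskip
\centerline{\Large\bf Appendices}
\appendix

\section{Some general results about lattices}

The first lemma is the standard alcove argument.

\begin{lem}\label{cox}
Let $Z$ be a root lattice, $p$ a prime and $w\in Z^*$. Suppose that $(w,\a)\not\equiv0 \bmod p$ for all roots $\a$. Then every component of $Z$ has Coxeter number at most $p$. If all have Coxeter number $p$, some image of $w$ under the Weyl group lies in $\rho+pZ$.
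\end{lem}
\pf We may assume that $Z$ is irreducible, with highest root $\theta$ and Coxeter number $h$. Using the Weyl group and translations by $pZ$, make $w$ dominant with $(w,\theta)\le p$. By hypothesis, $(w,\a)\ge1$ for all simple roots $\a$, and $(w,\theta)\le p-1$. Since $\theta$ has height $h-1$, we get $h\le p$, and equality forces $w=\rho$. \eop

\begin{lem}\label{stretch}
Let $X$ have type $(n,\ell)$ and let $r$ be a root. Let $X[r]$ be the group $X$ with the form $(x,z)':=(x,z)+2(x,r)(z,r)$.

(i) $X[r]$ has type $(n,\ell+1)$ and has the dual root $r/5$. Its roots are the roots of $X$ orthogonal to $r$.

(ii) If $X$ has no dual roots and $X'[r']\cong X[r]$, then $X'\cong X$.
\end{lem}
\pf (i) The new form is even, and its determinant is $5\det X$. Over the 5-adic integers, $r$ spans an orthogonal summand, and the only change is that its norm becomes 10. The rest is clear.

(ii) The old form is recovered from $y=r/5$ as $(x,z)'-2(x,y)'(z,y)'$. So it suffices to show that $O(X[r])$ is transitive on dual roots. These are, up to scale, the roots of $X[r]^\#$, so two nonorthogonal ones are conjugate under its Weyl group. A dual root orthogonal to $y$ would be a dual root of $X$. \eop

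\begin{lem}\label{norm4}
Let $L$ be a rootless lattice of type $(n,\ell)$ with $2N$ vectors of norm 4, and put $k:=\lfloor\frac{n-\ell}2\rfloor$.

(i) $N\le\binom{n+4}5$.

(ii) If $0<4N<5^k-1$, the sublattices of $L$ of type $(n,\ell+2)$ do not all have the same number of vectors of norm 4. In particular $\nu(n,\ell+2)\ge2$, and one of these sublattices has vectors of norm 4.
\end{lem}
\pf (i) This is the argument of \cite{dgs}. Nonproportional vectors of norm 4 have inner product $0$, $\pm1$ or $\pm2$. So for $x$ of norm 4, the homogeneous quintic
\[z\mapsto(x,z)\big(4(x,z)^2-(z,z)\big)\big((x,z)^2-(z,z)\big)\]
vanishes at all vectors of norm 4 except $\pm x$. This gives $N$ linearly independent quintics.

(ii) The vectors of norm 4 are nonsingular in $V(L)$ and all have the same norm there. By the usual count of points on quadrics, each is orthogonal to the proportion $(5^{k-1}+\delta)/(5^k+\delta)$ of the singular 1-spaces, for one fixed sign $\delta=\pm1$. The numerator and denominator have greatest common divisor dividing 4. So the average over $w$ of the number of pairs $\pm x$ of norm 4 in $L_w$ is an integer only if $5^k+\delta$ divides $4N$. \eop

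\section{An estimate from the mass formula}

The next argument follows the theorem of Conway and Thompson \cite[Ch.~II]{mh}.

\begin{lem}\label{siegel}
We have $\nu(n,\ell)\ge2$ for the types $(16,7)$, $(20,7)$, $(24,5)$, $(24,6)$, $(28,4)$, $(32,2)$, $(32,3)$, and for all admissible types with $n\ge36$ and $\ell\le3$.
\end{lem}
\pf Put $k:=n/2$. By Siegel's formula, the average number of roots over the genus, with weights $1/|O(L)|$, is
\[
\frac{(2\pi)^k}{(k-1)!\;5^{\ell/2}}\prod_{q\text{ prime}}\delta_q,\qquad
\delta_q=q^{1-n}\,\#\{x\in L/qL\mid \tfrac12(x,x)\equiv1 \bmod q\}.
\]
We have $\delta_q\le1+q^{-k}$ for $q\ne5$, and $\delta_5\le1+5^{-4}$ since $n-\ell\ge9$. So $\prod\delta_q<1.01$. The factor $(2\pi)^k/(k-1)!$ is less than
\[482,\quad 265,\quad 95,\quad 24.1,\quad 4.6\qquad\text{for } n=16,\ 20,\ 24,\ 28,\ 32,\]
and less than $0.7$ for $n\ge36$. In every listed case the average is therefore below $1.8$. Roots come in pairs, so the rootless lattices carry at least one tenth of the mass of the genus.

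Put $\mu_n:=\frac{|B_k|}n\prod_{j=1}^{k-1}\frac{|B_{2j}|}{4j}$, where the $B_i$ are Bernoulli numbers. The mass formula \cite{csmass} gives the mass of the genus as
\[
\frac{\mu_n}{\zeta(k)\prod_{j=1}^{k-1}\zeta(2j)}\cdot 2m_0m_1\,5^{\ell(n-\ell)/2}\cdot\prod_{q\ne5}\Big((1\pm q^{-k})\prod_{j=1}^{k-1}(1-q^{-2j})\Big)^{-1}.
\]
Here $m_0,m_1\ge\frac5{12}$ are the diagonal factors of the two 5-adic Jordan constituents. The product of zeta values is less than 2, and each factor of the last product is at least 1. So the mass is at least $\frac16\mu_n5^{\ell(n-\ell)/2}$.

For $16\le n\le28$ we have $\mu_n>10^{-18}$, and in our cases $5^{\ell(n-\ell)/2}\ge5^{63/2}>10^{22}$. For $n\ge32$ we have $\mu_n>10^7$. Thus the rootless lattices have mass greater than 100, while a single class has mass at most $\frac12$. \eop

\end{document}
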